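# A short proof that token swapping on trees is NP-complete

Claude

*Autonomous unpublished manuscript*

## 1. Results

Each vertex of a tree holds one token, and the tokens have distinct target vertices. A *swap* exchanges the tokens on the two ends of an edge.

- **Sequential token swapping** asks whether at most $K$ swaps can bring every token to its target.
- **Parallel token swapping** asks whether at most $K$ rounds can do so, where a round performs the swaps of a matching.

A *spider*, or subdivided star, consists of a root $r$ and disjoint paths called *legs*. Each leg is joined to $r$ at one end, its *top*. "Down" and "below" mean away from $r$.

**Theorem 1.** Sequential token swapping is NP-complete on trees, even on spiders.

**Theorem 2.** Parallel token swapping is NP-complete on trees, even on spiders.

**Theorem 3.** There are constants $L$ and $\delta>0$ such that approximating the minimum number of swaps within a factor $1+\delta$ is NP-hard, even on spiders whose legs have at most $L$ vertices.

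**Previous work.** Aichholzer, Demaine, Korman, Lubiw, Lynch, Masárová, Rudoy, Vassilevska Williams and Wein [1] proved that sequential token swapping on trees is NP-complete. This is their main result. Its proof takes about thirty pages and is the only one I know of. Their trees are spiders with extra leaves attached to the legs. They also proved Theorem 2. Both of their reductions start from a word problem for permutations and pass through an intermediate problem on stars.

Earlier, the sequential problem was known to be NP-hard on graphs of treewidth 2 and diameter 6 [5], and on trees with weighted, coloured tokens [4]. It has a 2-approximation on trees [2] and is APX-hard on general graphs [11, 9].

**What is new.** The main contribution is a proof of Theorem 1 in about two pages, by a direct reduction from Feedback Arc Set. Most of the work in [1] goes into showing that every short solution resembles an intended one. Here that work is replaced by one counting argument, which applies to every solution, one leg at a time.

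Theorem 2 gets a one-page proof from 3-Partition. To my knowledge, the restriction to spiders in Theorem 1 is new, as is Theorem 3. I do not revisit the results of [1] on particular classes of approximation algorithms.

**Borrowed ideas.** Biniaz et al. [4] used a spider whose many leaves serve as temporary storage, as a bad example for approximation algorithms. Feedback Arc Set has been used for rearranging stacks by Gupta and Nau [8] and by Geft [7]. Geft also uses 3-Partition, and deduces hardness on spiders for pebbles that move into empty vertices. The tokens in Section 3 that must move in every round come from [1]. Using such obstacles to cut time into equal windows is a standard device in scheduling [6].

**Walking, and membership in NP.** To *walk* a token to a vertex is to swap it along the path to that vertex. Every other token on the path shifts one step towards the start of the path.

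A tree with $N$ vertices can be solved with at most $N^2$ swaps: walk the correct token to a leaf, delete that leaf, and repeat. So both problems are in NP.

## 2. Sequential token swapping

For a loopless directed multigraph $D$, let $\operatorname{fas}(D)$ be the least number of arcs whose removal makes $D$ acyclic. Equivalently, it is the least number of backward arcs in a linear order of the vertices. Given $D$ and $q$, deciding whether $\operatorname{fas}(D)\le q$ is NP-hard [10].

### The construction

Let $D$ have $n$ vertices and $m$ arcs. Let $d_v$ be the in-degree plus the out-degree of $v$. Let $\Delta\ge1$ be an integer upper bound on all $d_v$, and put $L=\Delta^2$.

The spider has a leg $P_v$ with $L$ vertices for each vertex $v$ of $D$. It also has $nL$ further leaves adjacent to $r$. These leaves and $r$ form the *hub*. There are three kinds of tokens.

- **Arc tokens.** Each arc $(u,v)$ has a token that starts in $P_u$ and has its target in $P_v$. In both the initial and the target configuration, the arc tokens in a leg occupy its lowest vertices, in any fixed order.
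- **Filler tokens.** Choose $nL-m$ hub leaves. Their tokens have the $nL-m$ remaining targets in the legs. The $nL-m$ remaining tokens that start in legs have these leaves as targets. Both assignments are arbitrary bijections.
- **Spare tokens.** The tokens on $r$ and on the other $m$ hub leaves, the *spare leaves*, start at their targets.

Let $\mathrm{OPT}$ be the minimum number of swaps for this instance, and let $f=\operatorname{fas}(D)$.

**Proposition 4.**
$$n\binom L2+L(f-n)\;\le\;\mathrm{OPT}\;\le\;n\binom L2+L(f+5n).$$

The idea is that the entire contents of each leg must be replaced. This can be done with $\binom L2$ swaps inside the leg if the incoming arc tokens arrive before the outgoing ones leave. Directed cycles prevent this from happening in all legs, and each feedback arc costs about $L$ extra swaps.

### Proof of the upper bound

Order the vertices of $D$ so that exactly $f$ arcs go backward.

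*Step 1. Walk the token of each backward arc to its own spare leaf.* This costs at most $f(L+1)$ swaps. In each walk, only the walking token leaves its leg, and the token on $r$ enters that leg. The token on $r$ is a spare token before and after each walk.

So after this step, every token with a target in a leg is in the hub, except for the tokens of forward arcs. Those are still in their initial legs.

*Step 2. Process the legs in the chosen order. Fill each from the bottom up, by walking the correct token to each of its vertices.* A walk from the hub into $P_v$ does not disturb other legs or the vertices below its endpoint. It pushes one token of $P_v$ into the hub, and no token other than the walking one leaves the hub.

By induction, all tokens with targets in $P_v$ are in the hub when the turn of $v$ comes. Indeed, the token of a forward arc $(u,v)$ was pushed into the hub when $P_u$ was filled. Filling $P_v$ therefore costs at most
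$$\sum_{j=1}^L (j+1)=\binom L2+2L.$$

*Step 3. Walk the correct token to each hub leaf in turn.* The legs $P_v$ are finished, so each walk stays in the hub. It uses at most two swaps and disturbs no finished leaf. This costs at most $2nL$ swaps, after which all tokens are at their targets.

The total is at most $n\binom L2+Lf+4nL+f$. Since $f\le m\le nL$, the upper bound follows. ∎

### Proof of the lower bound

Fix any solution. Call the token of an arc $(u,v)$ *marked* during two periods: before it first leaves $P_u$, and from its last entry into $P_v$ onward. At other times it is *plain*. All other tokens are always plain. Note that a token changes status only when it crosses an edge at $r$.

Let $s_v$ be the largest number of marked tokens that are ever in $P_v$ at once, and let $t_v$ be a time when this happens. A marked token in $P_v$ belongs to an arc incident with $v$, so $s_v\le d_v$.

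**Claim A.** $\sum_v (d_v-s_v)\ge f$.

*Proof.* The token of $(u,v)$ can be counted only in $s_u$ and $s_v$. Suppose it is counted in both. Then it has not yet left $P_u$ at time $t_u$, and it is in $P_v$ at time $t_v$, so $t_u<t_v$. Hence the arcs counted twice form an acyclic graph, and at least $f$ arcs are counted at most once. This gives
$$\sum_v s_v\le 2m-f=\sum_v d_v-f. \qquad ∎$$

**Claim B.** Put $h=L-s_v$. At least $d_vh+\binom h2$ swaps have both ends in $P_v$.

*Proof.* Define the *height* of a token in $P_v$ as the number of plain tokens below it. We use two facts.

1. While a token stays in $P_v$, its height changes only when it swaps with a plain token. The height then increases by one if the token moves up, and decreases by one if it moves down. (A swap with $r$ replaces only the top token, which is below no token of the leg.)
2. On the top vertex, a marked token has height at least $h$, and a plain token has height at least $h-1$. This holds because $P_v$ always contains at least $h$ plain tokens.

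*Swaps of a marked token with a plain token.* The token of an arc leaving $v$ starts at height $0$. It stays marked until it first leaves $P_v$, which it does from the top. So it makes at least $h$ such swaps in $P_v$ as the marked token.

The token of an arc entering $v$ is on top just after its last entry. It stays marked from then on and ends at height $0$. So it too makes at least $h$ such swaps as the marked token. Each of these swaps involves only one marked token, so there are at least $d_vh$ of them.

*Swaps of two plain tokens.* Initially, for each $i=0,\dots,h-1$, there is a filler token of height $i$ in $P_v$. It must reach the top, because its target is in the hub. On the way, it moves up past a plain token at least $h-1-i$ times. Only one token moves up in each swap, so the number of these swaps is at least
$$\sum_{i=0}^{h-1}(h-1-i)=\binom h2. \qquad ∎$$

We have $d_vs_v\le\Delta^2=L$ and $\binom{L-s_v}2\ge\binom L2-Ls_v$. By Claim B, the number of swaps inside $P_v$ is therefore at least
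$$d_v(L-s_v)+\binom{L-s_v}2\;\ge\;\binom L2+L(d_v-s_v-1).$$
Summing over $v$ and applying Claim A proves the lower bound. ∎

### Proof of Theorem 1

Let $(D_0,q)$ be a Feedback Arc Set instance with $n$ vertices and at least one arc. Form $D$ by replacing each arc with $k=6n+1$ parallel copies. Then $\operatorname{fas}(D)=k\operatorname{fas}(D_0)$, by the description in terms of linear orders. Build the spider for $D$ with $\Delta=\max_v d_v$, and set
$$K=n\binom L2+L(kq+5n).\tag{1}$$
This takes polynomial time. By Proposition 4:

- If $\operatorname{fas}(D_0)\le q$, then $\mathrm{OPT}\le K$.
- If $\operatorname{fas}(D_0)\ge q+1$, then $\mathrm{OPT}\ge n\binom L2+L(kq+k-n)=K+L>K$. ∎

## 3. Parallel token swapping

A *job of size* $a\ge3$ is a set of $a-1$ leaves adjacent to $r$ whose tokens must be permuted among these leaves in a single cycle. The swap count in the next lemma is familiar from sorting on stars [2].

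**Lemma 5.** A job of size $a$ can be solved by $a$ consecutive swaps that restore the token on $r$. Every solution makes at least $a$ swaps at the job's leaves. If it makes exactly $a$, then the first of them brings in a token that does not belong to the job, and this token stays until the last of them.

*Proof.* Name the leaves $z_1,\dots,z_{a-1}$, so that the token on each must go to the next, cyclically. Swapping $r$ with $z_1,z_2,\dots,z_{a-1},z_1$ proves the first statement.

In any solution, each leaf needs a swap. By symmetry, suppose the first is at $z_1$. It puts a token from outside the job on $z_1$, so $z_1$ needs a second swap. This makes at least $a$ swaps.

If there are exactly $a$, then each $z_i$ with $i\ge2$ has just one. That swap releases the token wanted by the next leaf, so it precedes the final swap at the next leaf. The order is therefore $z_1,z_2,\dots,z_{a-1},z_1$. ∎

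### Proof of Theorem 2

We are given positive integers $a_1,\dots,a_p,q,B$ in unary, with $\sum_j a_j=qB$. The question is whether the $a_j$ can be split into $q$ groups, each of sum $B$. This problem contains 3-Partition and is NP-hard [6]. After tripling $B$ and all $a_j$, we may assume that every $a_j\ge3$.

**Construction.** Put $K=q(B+2)$ and $\tau_i=i(B+2)-1$ for $i=1,\dots,q$. The $K$ rounds fall into $q$ blocks. Block $i$ consists of a *window* of $B$ rounds, followed by rounds $\tau_i$ and $\tau_i+1$.

Attach to $r$ a job of size $a_j$ for each $j$. For each $i$, also attach a leg $X_i$ with $\tau_i$ vertices and a leg $Y_i$ with $K-\tau_i$ vertices. Let $c_0$ be the token that starts on $r$, and let $c_i$ be the token that starts on top of $Y_i$. The tokens outside the jobs have the following targets.

- The token $e_i$ at the bottom of $X_i$ must go to the bottom of $Y_i$, at distance exactly $K$.
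- The other tokens of $X_i$ must move one step down. The tokens of $Y_i$ other than $c_i$ must move one step up.
- For $i=1,\dots,q$, the token $c_{i-1}$ must go to the top of $X_i$. The token $c_q$ must go to $r$.

**A partition gives a solution.** Advance every $e_i$ by one step in every round. Its swaps involve $r$ only in rounds $\tau_i$ and $\tau_i+1$. During window $i$, solve the jobs of group $i$ one after another by Lemma 5. The swaps of each round form a matching.

Each window restores the token on $r$. By induction, $c_{i-1}$ enters $X_i$ in round $\tau_i$, and $c_i$ reaches $r$ in the next round. The remaining tokens of $X_i$ and $Y_i$ shift one step as $e_i$ passes. So all tokens reach their targets in $K$ rounds.

**A solution gives a partition.** In a solution with at most $K$ rounds, each $e_i$ must advance in every round. It therefore uses $r$ in rounds $\tau_i$ and $\tau_i+1$. The jobs need at least $\sum_j a_j=qB$ further swaps at $r$, and only the $qB$ window rounds remain. Consequently:

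- job $j$ gets exactly $a_j$ swaps;
- every window contains exactly $B$ job swaps;
- each edge from $r$ to a leg $X_i$ or $Y_i$ is used exactly once.

By the last point, no job token ever enters a leg $X_i$ or $Y_i$, since it could not return. At the end of round $\tau_i$, the root holds $e_i$. So at that time the job tokens occupy exactly the job leaves.

Call a job *open* if some but not all of its swaps have been made. We claim that no job is open at the end of round $\tau_i$. Otherwise, let $S$ be the open job that began first. By Lemma 5, it still holds the outside token $x$ brought in by its first swap. By the previous paragraph, $x$ belongs to another job $S'$. This job began before $S$, because $x$ had already reached $r$ when $S$ began. It is also open, because $x$ is not at its target. This contradicts the choice of $S$.

Thus all swaps of each job lie in a single window. The windows split the $a_j$ into $q$ groups of sum $B$. ∎

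## 4. Bounded depth and inapproximability

Theorem 3 follows from Proposition 4 and the following known result [3], which is not used for Theorems 1 and 2. Write $\operatorname{vc}(G)$ for the minimum size of a vertex cover of $G$.

> There is a constant $\varepsilon>0$ such that, given an $N$-vertex graph $G$ of maximum degree at most 3 and an integer $q\le N$, it is NP-hard to distinguish $\operatorname{vc}(G)\le q$ from $\operatorname{vc}(G)\ge q+\varepsilon N$.

**Proof of Theorem 3.** Form a digraph $D_0$ from $G$ by Karp's construction [10]. Each vertex $v$ gives an arc $v'\to v''$, and each edge $uv$ gives arcs $u''\to v'$ and $v''\to u'$. Then $D_0$ has $n=2N$ vertices and total degrees at most 4.

Every cycle through $u''\to v'$ also uses $v'\to v''$. So some minimum feedback arc set contains only arcs of the form $v'\to v''$. A set of such arcs meets every cycle exactly when the corresponding vertices cover all edges of $G$. Hence $\operatorname{fas}(D_0)=\operatorname{vc}(G)$.

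Take $k=\lceil 14/\varepsilon\rceil$ copies of each arc, and build the spider with $\Delta=4k$. The leg length $L=16k^2$ is now a constant. Define $K$ by (1).

If $\operatorname{vc}(G)\le q$, then $\mathrm{OPT}\le K$. If $\operatorname{vc}(G)\ge q+\varepsilon N$, then, since $k\varepsilon N\ge7n$,
$$\mathrm{OPT}\ge n\binom L2+L(kq+k\varepsilon N-n)\ge K+nL.$$
Since $K\le nL(L+k+5)$, the two cases differ by a factor of at least $1+1/(L+k+5)$. Any positive $\delta<1/(L+k+5)$ proves the theorem. ∎

## References

1. O. Aichholzer, E. D. Demaine, M. Korman, A. Lubiw, J. Lynch, Z. Masárová, M. Rudoy, V. Vassilevska Williams, N. Wein. Hardness of token swapping on trees. *ESA 2022*, LIPIcs 244, 3:1–3:15. Full version: arXiv:2103.06707.
2. S. B. Akers, B. Krishnamurthy. A group-theoretic model for symmetric interconnection networks. *IEEE Transactions on Computers* 38 (1989), 555–566.
3. P. Berman, M. Karpinski. On some tighter inapproximability results. *ICALP 1999*, LNCS 1644, 200–209.
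4. A. Biniaz, K. Jain, A. Lubiw, Z. Masárová, T. Miltzow, D. Mondal, A. M. Naredla, J. Tkadlec, A. Turcotte. Token swapping on trees. *Discrete Mathematics and Theoretical Computer Science* 24(2), #9. arXiv:1903.06981.
5. É. Bonnet, T. Miltzow, P. Rzążewski. Complexity of token swapping and its variants. *Algorithmica* 80 (2018), 2656–2682.
6. M. R. Garey, D. S. Johnson. *Computers and Intractability*. Freeman, 1979.
7. T. Geft. Hardness of multi-agent path finding on trees: a unified approach. *ESA 2026*. arXiv:2606.06686.
8. N. Gupta, D. S. Nau. On the complexity of blocks-world planning. *Artificial Intelligence* 56 (1992), 223–254.
9. S. Hiken, N. Wein. Improved hardness-of-approximation for token swapping. arXiv:2410.19638.
10. R. M. Karp. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, Plenum, 1972, 85–103.
11. T. Miltzow, L. Narins, Y. Okamoto, G. Rote, A. Thomas, T. Uno. Approximation and hardness of token swapping. *ESA 2016*. arXiv:1602.05150.
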